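\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}

\title[An elementary approach to Kerr--de Sitter]%
{An elementary approach to quasi-normal modes and energy decay
for the Kerr--de Sitter black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dyatlov's theorems on the Kerr--de Sitter
black hole: the resolvent continues meromorphically to $\mathbb C$ and,
for slow rotation, its poles are discrete and waves converge locally to
constants at an exponential rate. The proof uses no microlocal analysis
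and no complex scaling. Trapping is handled by a single second order
multiplier, which turns the equation into a harmonic oscillator
inequality.
\end{abstract}

\maketitle

A wave outside a black hole settles down through damped oscillations
$e^{-i\omega t}u(x)$, whose frequencies $\omega$ are known as
quasi-normal modes, or \textbf{resonances}. For the Schwarzschild--de
Sitter metric they were located by S\'a Barreto and Zworski~\cite{sb-z},
and exponential decay of local energy was deduced by Bony and
H\"afner~\cite{b-h}. The rotating case was first treated by
Dyatlov~\cite{dy}. He used a contour integral in the separation
constant, semiclassical analysis of the radial equation in the complex
domain, complex scaling, and the method of Wunsch and
Zworski~\cite{w-z} for normally hyperbolic trapping.

Other approaches have appeared since. Vasy~\cite{v} obtained a Fredholm
problem from microlocal propagation and radial point estimates, taking
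the estimate at the trapped set from~\cite{w-z}; see also~\cite{dy2}.
By the work of Petersen--Vasy~\cite{p-v} and Hintz~\cite{h}, this method
now gives exponential decay in the full subextremal range.
Warnick~\cite{w} derived Fredholm properties from the red-shift
estimates of Dafermos and Rodnianski~\cite{d-r}; he allows finitely many
angular modes when there is an ergoregion, and does not treat trapping.
Fang~\cite{f} combined energy and spectral methods for the linearized
Einstein equations. Mavrogiannis~\cite{m1,m3} proved exponential decay
by adding a commutation, which originates with Holzegel and
Kauffman~\cite{h-k1,h-k2}, to a separately established Morawetz
estimate; in the rotating case that estimate is the subject
of~\cite{m2}.

Here we prove all six theorems of~\cite{dy} by integration by parts.
The only other tools are textbook ones: Fredholm theory, elliptic
regularity, power series solutions of ordinary differential equations,
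and the Cauchy problem for the wave equation.

Let $P_g(\omega)$ be the stationary wave operator on
$M=(r_-,r_+)\times\mathbb S^2$, let $a$ be the rotation parameter, and
let $\mathcal D'_k$, $k\in\mathbb Z$, consist of the distributions with
$D_\varphi u=ku$. The remaining notation is explained in Section~1.
The first theorem does not require $a$ to be small.

\begin{theo}\label{t:k}
For each $k$ there is a meromorphic family
$$
R_g(\omega,k):L^2_{\comp}(M)\cap\mathcal D'_k\to
H^2_{\loc}(M)\cap\mathcal D'_k,\quad\omega\in\mathbb C,
$$
of right inverses of $P_g(\omega)$, and its poles have finite rank.
\end{theo}

These poles are the $k$-resonances, and a resonance is a point which is
a $k$-resonance for some $k$. To treat all $k$ together, fix
$\delta_r>0$ and set $K_r=(r_-+\delta_r,r_+-\delta_r)$,
$M_K=K_r\times\mathbb S^2$. From now on, ``$a$ is small'' means
$|a|<a_0$, where $a_0>0$ depends only on $\delta_r$, the mass, and the
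cosmological constant.

\begin{theo}\label{t:all}
Let $a$ be small.

1. A compact subset of $\mathbb C$ contains $k$-resonances for only
finitely many $k$. In particular, the set of resonances is discrete.

2. The direct sum of the operators $1_{M_K}R_g(\omega,k)1_{M_K}$ is a
meromorphic family $R_g(\omega):L^2(M_K)\to H^2(M_K)$,
$\omega\in\mathbb C$, with poles of finite rank, and
$P_g(\omega)R_g(\omega)=1$ on $M_K$.
\end{theo}

For every $a$, these inverses are singled out by a boundary condition.
We call $u$ \textbf{outgoing} if, for both signs,
$$
|r-r_\pm|^{iA_\pm^{-1}(1+\alpha)(r_\pm^2+a^2)\omega}\,
u\big(r,\theta,\varphi-A_\pm^{-1}(1+\alpha)a\ln|r-r_\pm|\big)
$$
is smooth near $r=r_\pm$, up to the boundary.

\begin{theo}\label{t:outgoing}
1. If $\omega$ is not a $k$-resonance, then $R_g(\omega,k)f$ is outgoing
for all $f\in L^2_{\comp}(M)\cap\mathcal D'_k$.

2. If $\omega$ is a resonance, then $P_g(\omega)u=0$ has a nonzero
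outgoing solution $u\in C^\infty(M)$.
\end{theo}

The next two theorems locate the resonances. Their constants do not
depend on $a$.

\begin{theo}\label{t:upper}
Let $a$ be small. Then zero is the only resonance with
$\Imag\omega\geq0$, and
$$
\|R_g(\omega)\|_{L^2(M_K)\to L^2(M_K)}\leq C(\Imag\omega)^{-2},\quad
\Imag\omega>0.
$$
The singular part of $R_g(\omega)$ at zero is
$i(1\otimes1)/(c_*\omega)$, where $(1\otimes1)f=\int f$ and
$c_*=4\pi(1+\alpha)(r_+^2+r_-^2+2a^2)$.
\end{theo}

\begin{theo}\label{t:strip}
There are $\nu_0>0$ and $C$ such that for small $a$,
$$
\|R_g(\omega)\|_{L^2(M_K)\to L^2(M_K)}\leq C\quad\text{if }
|\Real\omega|\geq C,\ |\Imag\omega|\leq\nu_0.
$$
\end{theo}

This contains the bound of~\cite{dy}, which has an arbitrarily small
power of $|\omega|$ on the right. (For a microlocal estimate without
that power, see~\cite{dy2}.) A contour shift then gives decay of waves.

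\begin{theo}\label{t:decay}
Let $a$ be small and $\eta>0$. Suppose that $\Box_gu=0$, and that
$f_0=u|_{t^*=0}\in H^{3/2+\eta}$ and
$f_1=\partial_{t^*}u|_{t^*=0}\in H^{1/2+\eta}$ are compactly supported
in $M_K$. Put $u_0=(1+\alpha)^2c_*^{-1}\int_{t^*=0}*du$. Then for
$t^*>0$,
$$
\|u(t^*)-u_0\|_{L^2(M_K)}\leq Ce^{-\nu_1t^*}
\big(\|f_0\|_{H^{3/2+\eta}(M_K)}+\|f_1\|_{H^{1/2+\eta}(M_K)}\big),
$$
where $C$ and $\nu_1>0$ do not depend on $u$.
\end{theo}

\noindent\textbf{Outline of the proof.}
As in~\cite{v,w}, we conjugate $P_g(\omega)$ so that outgoing functions
become smooth up to the horizons. The conjugation involves a free
function $s(r)$, and we make two choices of it. Each makes the leading
part of the radial potential \emph{constant}, so that it commutes with
$\partial_r$. This is set up in Section~1, where we also deduce
Theorem~\ref{t:decay} from the other theorems.

Section~2 uses the first choice, $s=\sigma$. We differentiate the
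equation $N$ times in $r$ and apply the multiplier
$\sigma\partial_r+N$. This is a version of the red-shift argument
of~\cite{d-r,w}. The point of our version is that it covers all $k$ at
once, under a smallness condition on $a$ which involves neither $N$ nor
$\omega$. Without differentiation, a multiplier of the same form
controls the region $|\omega|\ll|k|$. This reflects the observation of
Dafermos and Rodnianski~\cite{d-r} that superradiant frequencies are not
trapped. Theorems~\ref{t:k}--\ref{t:upper} follow in Section~3.

The main simplification is in Section~4. With the second choice of $s$,
the operator at a large real frequency $\lambda$ is
$H+Q-i\lambda Z+O(1)$. Here $H$ is a symmetric radial operator, $Q$ is
symmetric and commutes with $H$, and $Z$ generates a dilation away from
the trapped radius. If we pair with $Hu$ and take the imaginary part,
then $H$ and $Q$ drop out. What remains is coercive, for the same reason
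as in the model $H=D_x^2+1-x^2$, $Z=2x\partial_x+1$ on $\mathbb R$,
where
$$
\Real\langle Zu,Hu\rangle=2\|u'\|^2+2\|xu\|^2.
$$
The phase used here is the one in Mavrogiannis's commutator~\cite{m3}.
The good sign of the $\|u'\|^2$ term, and its combination with a Hardy
type inequality, come from~\cite{h-k1,h-k2,m1,m3}. Those papers take the
counterpart of $\|xu\|^2$ from a Morawetz estimate. We get it from the
potential in $H$, so that no such input is needed and complex
frequencies are covered by the same computation. Unlike~\cite{v}, our
argument relies on the exact form of the metric.

\section{Kerr--de Sitter metric}

Fix $M_0,\Lambda>0$ and put $\alpha=\Lambda a^2/3$,
$\rho^2=r^2+a^2\cos^2\theta$,
$$
\Delta_r=(r^2+a^2)(1-\Lambda r^2/3)-2M_0r,\quad
\Delta_\theta=1+\alpha\cos^2\theta.
$$
Primes denote $r$-derivatives and $D=-i\partial$. We assume that
$\Delta_r$ is positive between two of its zeros $0<r_-<r_+$ and that
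$A_\pm=\mp\Delta_r'(r_\pm)>0$. When $a$ is taken small, we assume
$9\Lambda M_0^2<1$, which guarantees this. The metric on
$\mathbb R\times M$ is
\begin{align*}
g={}&\frac{\Delta_r(dt-a\sin^2\theta\,d\varphi)^2
-\Delta_\theta\sin^2\theta\,(a\,dt-(r^2+a^2)\,d\varphi)^2}
{(1+\alpha)^2\rho^2}\\
&-\rho^2\Big(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\Big).
\end{align*}
Its volume form is $d\Vol=(1+\alpha)^{-2}\rho^2\,dt\,dr\,dS$, with $dS$
the round measure. The stationary operator is defined by
$\rho^2\Box_g(e^{-i\omega t}u)=e^{-i\omega t}P_g(\omega)u$. Explicitly,
$$
\begin{gathered}
P_g(\omega)=P_0-q^2/\Delta_r+P_\theta(\omega),\\
P_0=D_r\Delta_rD_r,\quad
q=(1+\alpha)\big((r^2+a^2)\omega-aD_\varphi\big),\\
P_\theta(\omega)=\frac1{\sin\theta}D_\theta\Delta_\theta\sin\theta D_\theta
+\frac{(1+\alpha)^2}{\Delta_\theta\sin^2\theta}
(a\omega\sin^2\theta-D_\varphi)^2.
\end{gathered}
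$$
On $\mathcal D'_k$ we regard $q$ as a function of $r$.

Let $I=[r_-,r_+]$ and $\overline M=I\times\mathbb S^2$. Unmarked
integrals, norms, and inner products are taken over $M$ with respect to
$dr\,dS$. We write $\nabla$ for the gradient on the round sphere, and
$$
\|u\|_N^2=\sum_{0\leq j\leq N}\|\partial_r^ju\|^2.
$$
The operator $P_\theta(0)$ has the quadratic form
\begin{equation}\label{e:angular}
\int\Delta_\theta|\nabla u|^2
+\alpha\Big(1+\frac{1+\alpha}{\Delta_\theta}\Big)|D_\varphi u|^2
\geq\|\nabla u\|^2\geq\|D_\varphi u\|^2,
\end{equation}
and
$$
W(\omega):=P_\theta(\omega)-P_\theta(0)
=(1+\alpha)^2\Delta_\theta^{-1}
(a^2\omega^2\sin^2\theta-2a\omega D_\varphi).
$$
Thus $P_\theta(\omega)$ is elliptic on $\mathbb S^2$, with smooth
coefficients. For real $\omega$ it is self-adjoint and nonnegative.

Now take a real $s\in C^\infty(I)$ with $s(r_\pm)=\pm1$, and let
$\phi_s=\int sq\,\Delta_r^{-1}\,dr$, integrated from the midpoint of
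$I$. The operator $e^{i\phi_s}$ is multiplication by a function of $r$
composed with an $r$-dependent rotation. Since
$e^{-i\phi_s}D_re^{i\phi_s}=D_r+sq/\Delta_r$, the operator
$L_s(\omega)=e^{-i\phi_s}P_g(\omega)e^{i\phi_s}$ equals
\begin{equation}\label{e:L}
L_s(\omega)=P_0-i\big(2sq\,\partial_r+(sq)'\big)
-\frac{1-s^2}{\Delta_r}\,q^2+P_\theta(\omega).
\end{equation}
Its coefficients are smooth on $\overline M$. On $\mathcal D'_k$, the
factor $e^{-i\phi_s}$ is $|r-r_\pm|^{iq(r_\pm)/A_\pm}$ times a function
which is smooth and nonzero at $r_\pm$. Hence, whichever $s$ we choose,
$u\in C^\infty(M)\cap\mathcal D'_k$ is outgoing exactly when
$e^{-i\phi_s}u\in C^\infty(\overline M)$. Also,
$|e^{\pm i\phi_s}|\leq e^{C|\Imag\omega|}$ on $K_r$, uniformly in $k$.

Both choices of $s$ arise as follows. Let $U$ be real analytic near $I$
with $U(r_\pm)=0$. Suppose that it has just one critical point $r_0$ in
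$I$, a nondegenerate maximum with value $m$. Then
$s=\sgn(r-r_0)\sqrt{1-U/m}$ is real analytic, and
\begin{equation}\label{e:morse}
U=m(1-s^2),\quad s(r_\pm)=\pm1,\quad s'>0\text{ on }I.
\end{equation}

Finally, we recall the Cauchy problem. As in~\cite{dy}, let
$t^*=t-F_t(r)$ and $\varphi^*=\varphi-F_\varphi(r)$. Here
$F_t,F_\varphi\in C^\infty(r_-,r_+)$ vanish on $K_r$, the functions
$$
F_t'\mp(1+\alpha)(r^2+a^2)/\Delta_r,\quad
F_\varphi'\mp(1+\alpha)a/\Delta_r
$$
are smooth at $r_\pm$, and $dt^*$ is timelike up to $r=r_\pm$. In these
coordinates $g$ is stationary and smooth up to the horizons, which are
null hypersurfaces that future directed causal curves can only cross
outwards. Standard hyperbolic theory (\cite[Section~23.2]{ho},
\cite[Section~3.1]{d-r}) therefore applies. For $n=1,2$ and
$(f_0,f_1)\in H^n(M)\times H^{n-1}(M)$ there is a unique solution with
$\partial_{t^*}^ju\in C([0,\infty);H^{n-j}(M))$, $j\leq n$. It has finite
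propagation speed, it is smooth if the data are, and in the starred
coordinates
\begin{equation}\label{e:growth}
\sum_{j\leq n}\|\partial_{t^*}^ju(t^*)\|_{H^{n-j}}
\leq Ce^{C_et^*}\big(\|f_0\|_{H^n}+\|f_1\|_{H^{n-1}}\big)
\end{equation}
for some $C_e>0$. We orient $\{t^*=0\}$ so that $*dt^*$ is positive.

\begin{proof}[Proof of Theorem~\ref{t:decay}, assuming
Theorems~\ref{t:k}--\ref{t:strip}]
This step is the usual one, and we argue as in~\cite[Section~1]{dy}.
We use the earlier theorems on the larger set $M_1$ obtained by halving
$\delta_r$. We may assume that $\eta\leq1/2$ and, by density, that
$f_0,f_1\in C_0^\infty(M_K)$. Let $\mathcal N$ be the norm of the data
in the statement. The orders are not half-integers, so $\mathcal N$ also
controls the same norms taken over $M$
\cite[Chapter~1, Theorem~11.4]{l-m}.

Choose $t_0>0$, independent of the data, so that for $0\leq t^*\leq t_0$
the solution is supported in a fixed compact subset of $M_1$. Let
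$\chi(t^*)$ be smooth, zero for $t^*\leq t_0/2$, and one for
$t^*\geq t_0$. Then $f=\rho^2\Box_g(\chi u)=\rho^2[\Box_g,\chi]u$ is
smooth and supported in a fixed compact subset of $\mathbb R\times M_1$.
Interpolation in~\eqref{e:growth} gives
$\|f\|_{H^{1/2+\eta}}\leq C\mathcal N$. The transform
$\hat f(\omega)=\int e^{i\omega t}f\,dt$ is entire and rapidly
decreasing in horizontal strips. By the Cauchy--Schwarz inequality and
Plancherel's theorem,
\begin{equation}\label{e:f-hat}
\int_{\mathbb R}\|\hat f(\lambda-i\nu_1)\|\,d\lambda\leq C\mathcal N,
\quad 0\leq\nu_1\leq1.
\end{equation}

We claim that $\widehat{\chi u}=R_g(\omega)\hat f$ on $M_1$ when
$\Imag\omega>C_e$. It is enough to consider $u\in\mathcal D'_k$. Then
$e^{-i\omega t}(\widehat{\chi u}-R_g(\omega,k)\hat f)$ solves the wave
equation. By~\eqref{e:growth} and Theorem~\ref{t:outgoing}, it has the
form $e^{-i\omega t^*}w(r,\theta,\varphi^*)$ with $w\in H^2(M)$. Its
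growth contradicts~\eqref{e:growth} unless $w=0$, which proves the
claim.

By Theorems~\ref{t:all}, \ref{t:upper}, and~\ref{t:strip}, there is
$\nu_1\in(0,1]$ such that $R_g$ is holomorphic and bounded in
$\{\Imag\omega\geq-\nu_1\}$ outside any neighborhood of zero. We invert
the Fourier transform and move the contour past zero:
$$
\chi u=c_*^{-1}\int\hat f(0)+\frac1{2\pi}\int_{\Imag\omega=-\nu_1}
e^{-i\omega t}R_g(\omega)\hat f(\omega)\,d\omega\quad\text{on }M_K.
$$
The last term is $O(e^{-\nu_1t}\mathcal N)$ in $L^2(M_K)$
by~\eqref{e:f-hat}, and $t=t^*$ there. The first term is $u_0$, since
Stokes' theorem gives
$$
(1+\alpha)^{-2}\int\hat f(0)
=-\int_{t^*>0}\Box_g((1-\chi)u)\,d\Vol=\int_{t^*=0}*du.
$$
This settles the case $t^*\geq t_0$. For $t^*\leq t_0$,
use~\eqref{e:growth} and $|u_0|\leq C\mathcal N$.
\end{proof}

\section{Red-shift and energy estimates}

Since $\Delta_r'''=-8\Lambda r$, the function $\Delta_r'$ is strictly
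concave on $I$. It is positive at $r_-$ and negative at $r_+$, so it has
a single zero, which is simple. Thus~\eqref{e:morse} applies to
$U=\Delta_r$. We write the result as $\Delta_r=m_0(1-\sigma^2)$ and put
$L=L_\sigma$, $\phi=\phi_\sigma$.

We work in two settings simultaneously:
\begin{enumerate}
\item[(I)] $a$ and $k$ are fixed, constants may depend on them, all
functions lie in $\mathcal D'_k$, and $S=P_\theta(0)$;
\item[(II)] $a$ is small, constants are uniform in $a$, functions are
unrestricted, and $S=P_\theta(0)-(1+\alpha)^2a^2D_\varphi^2/m_0$.
\end{enumerate}
In both, $S$ is a symmetric elliptic operator on $\mathbb S^2$,
independent of $r$, and $\langle Sv,v\rangle\geq\frac12\|\nabla v\|^2$
by~\eqref{e:angular}. Formula~\eqref{e:L} becomes
\begin{equation}\label{e:L-sigma}
\begin{gathered}
L(\omega)=P_0+S-2i\sigma q\,\partial_r+E,\\
E=-i(\sigma q)'-q^2/m_0+P_\theta(\omega)-S.
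\end{gathered}
\end{equation}
In setting~(II) the terms of $E$ containing $D_\varphi^2$ cancel. So in
both settings $E=e_0+e_1aD_\varphi$, where
$e_0,e_1\in C^\infty(\overline M)$ are polynomial in $\omega$ and
$|e_1|\leq C(1+|\omega|)$.

For $v\in C^\infty(\overline M)$, integration by parts in $r$ gives
$$
\begin{gathered}
2\Real\langle P_0v,\sigma v'\rangle
=\int(\sigma'\Delta_r-\sigma\Delta_r')|v'|^2,\\
2\Real\langle Sv,\sigma v'\rangle
=\langle Sv,v\rangle_{\partial M}-\langle\sigma'Sv,v\rangle.
\end{gathered}
$$
Hence for every constant $T\geq\max\sigma'$,
\begin{equation}\label{e:basic}
\begin{aligned}
\Real\langle(P_0+S)v,\sigma v'+Tv\rangle
\geq{}&\int\big(T\Delta_r-\tfrac12\sigma\Delta_r'\big)|v'|^2\\
&+\tfrac T4\|\nabla v\|^2+\tfrac14\|\nabla v\|_{\partial M}^2.
\end{aligned}
\end{equation}
The functions $\Delta_r$ and $-\sigma\Delta_r'=2m_0\sigma^2\sigma'$ are
nonnegative and have no common zero in $I$.

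\begin{prop}\label{l:fredholm}
In either setting there is $C_0\geq1$ such that, for all
$\omega\in\mathbb C$ and all integers $N\geq C_0(1+|\omega|)$,
$$
\|u\|_{N+1}+\|\nabla u\|_N\leq
C_{N,\omega}\big(\|L(\omega)u\|_N+\|u\|_N\big),\quad
u\in C^\infty(\overline M).
$$
\end{prop}

\begin{proof}
In this proof $c,C$ are independent of $N$ and $\omega$, while
$\widetilde C$ may depend on both. Put
$\mathcal N=\|Lu\|_N+\|u\|_N$ and $v_j=\partial_r^ju$. For $j\leq N$,
the Leibniz rule applied to~\eqref{e:L-sigma} yields
\begin{equation}\label{e:commuted}
\begin{gathered}
\partial_r^jLu=(P_0+S)v_j-(j\Delta_r'+2i\sigma q)v_j'+w_j,\\
\|w_j\|\leq CN\|aD_\varphi v_j\|
+\widetilde C\big(\|u\|_j+\|\nabla u\|_{j-1}\big).
\end{gathered}
\end{equation}
Here we used $1+|\omega|\leq N$, and the last norm is absent if $j=0$.

For $j<N$, pair~\eqref{e:commuted} with $v_j$ and move $q$ to the second
factor. Summing over $j$, we find
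$\|\nabla u\|_{N-1}^2\leq\widetilde C\mathcal N
(\mathcal N+\|\nabla u\|_{N-1})$. Therefore
$\|\nabla u\|_{N-1}\leq\widetilde C\mathcal N$.

Now let $v=v_N$ and $\mathcal E^2=\|v'\|^2+\|\nabla v\|^2$.
Pair~\eqref{e:commuted}, for $j=N$, with $\sigma v'+Nv$ and take the
real part. By~\eqref{e:basic} with $T=N$,
$$
\Real\langle(P_0+S)v,\sigma v'+Nv\rangle
-N\int\sigma\Delta_r'|v'|^2\geq cN\mathcal E^2.
$$
Because $D_\varphi$ is symmetric,
$|\Real\langle2i\sigma qv',\sigma v'\rangle|\leq C|\omega|\mathcal E^2$.
Moving $q$ to the second factor again, we get
$$
|\langle(N\Delta_r'+2i\sigma q)v',Nv\rangle|
\leq CN\|aD_\varphi v\|\mathcal E+\widetilde C\mathcal N\mathcal E.
$$
The terms with $w_N$ and $\partial_r^NLu$ are estimated by the
Cauchy--Schwarz inequality. Altogether,
$$
(cN-C|\omega|)\mathcal E^2\leq CN\|aD_\varphi v\|\mathcal E
+\widetilde C\mathcal N(\mathcal E+\mathcal N).
$$
For large $C_0$ the left side is at least $cN\mathcal E^2/2$. In
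setting~(I), $\|aD_\varphi v\|\leq|ak|\mathcal N$. In setting~(II),
$\|aD_\varphi v\|\leq|a|\mathcal E$, and this term is absorbed once
$C|a|\leq c/4$. In both cases $\mathcal E\leq\widetilde C\mathcal N$.
\end{proof}

In the rest of this section $a$ is small and constants are independent
of $a$, $k$, and $\omega$.

\begin{prop}\label{l:large-k}
There is $\varepsilon\in(0,1)$ such that if $|a|\leq\varepsilon$,
$|\Imag\omega|\leq\varepsilon$, and $|\omega|<\varepsilon|k|$, then
$$
\|u\|\leq C\|L(\omega)u\|,\quad
u\in C^\infty(\overline M)\cap\mathcal D'_k.
$$
\end{prop}

\begin{proof}
We use the decomposition~\eqref{e:L-sigma} of setting~(II). The
hypotheses force $|k|\geq1$. On $\mathcal D'_k$, both $q$ and $E$ are
functions, and with $C$ independent of $\varepsilon$,
$$
|\Imag q|\leq C\varepsilon,\quad
|q|+|\Imag E|\leq C\varepsilon|k|,\quad
|E|+|E'|\leq C\varepsilon k^2.
$$
Put $\mathcal E^2=\|u'\|^2+k^2\|u\|^2+k^2\|u\|_{\partial M}^2$ and
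$T=\max\sigma'$, and consider
$\Real\langle Lu,\sigma u'+Tu\rangle$. By~\eqref{e:basic}, the
contribution of $P_0+S$ is at least $c\mathcal E^2$. The terms
$$
\begin{gathered}
\Real\langle-2i\sigma qu',\sigma u'\rangle
=2\int\sigma^2(\Imag q)|u'|^2,\\
\Real\langle(\Real E)u,\sigma u'\rangle
=\frac12\int_{\partial M}(\Real E)|u|^2
-\frac12\int(\sigma\Real E)'|u|^2
\end{gathered}
$$
are $O(\varepsilon\mathcal E^2)$. So are the remaining terms
$\langle(\Imag E)u,\sigma u'\rangle$,
$\langle2\sigma qu',Tu\rangle$, and $\langle Eu,Tu\rangle$, by the
Cauchy--Schwarz inequality. For small $\varepsilon$ we obtain
$\mathcal E^2\leq C\|Lu\|\mathcal E$.
\end{proof}

We fix this $\varepsilon$; from now on $a_0$ may depend on it. The rest
of the upper half-plane is covered by the energy identities for
$\partial_t$ and $\partial_t+a(r^2+a^2)^{-1}\partial_\varphi$.

\begin{prop}\label{l:energy}
Let $\nu=\Imag\omega>0$, and suppose that $|\omega|\geq\varepsilon|k|$
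or $\nu\geq\varepsilon$. Then every outgoing
$u\in C^\infty(M)\cap\mathcal D'_k$ satisfies
$\|u\|\leq C\nu^{-2}\|P_g(\omega)u\|$.
\end{prop}

\begin{proof}
Let $\Omega=\omega$ if $|\omega|\geq\varepsilon|k|$, and
$\Omega=\omega-ak/(r^2+a^2)$ otherwise. Put $\mu^2=|\omega|^2+k^2$.
Since $\nu>0$, both $u$ and $\Delta_ru'$ are bounded by a positive power
of $\Delta_r$. We may thus integrate by parts without boundary terms:
\begin{align*}
-\Imag\langle P_gu,\Omega u\rangle
={}&\nu\int\Delta_r|u'|^2+\nu\langle P_\theta(0)u,u\rangle
+\int\frac{\Imag(\overline\Omega q^2)}{\Delta_r}|u|^2\\
&-\int\Imag(\overline\Omega W)|u|^2-\Imag\int\Delta_r\Omega'u'\bar u.
\end{align*}
The function $\overline\Omega W$ is a cubic form in
$(\omega,\bar\omega,k)$ with real coefficients of size $O(|a|)$, so
$|\Imag(\overline\Omega W)|\leq C|a|\nu\mu^2$. In the first case
$\Omega'=0$ and
$$
\Imag(\overline\Omega q^2)
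=\nu(1+\alpha)^2\big((r^2+a^2)^2|\omega|^2-a^2k^2\big)\geq c\nu\mu^2.
$$
In the second case $\Imag(\overline\Omega q^2)=\nu|q|^2\geq0$ and
$P_\theta(0)\geq k^2\geq\mu^2/2$, while $|\Omega'|\leq C|a|\nu\mu$
because $\nu\geq\varepsilon$. For small $a$, both cases give
$c\nu\mu^2\|u\|^2\leq\mu\|P_gu\|\,\|u\|$. Finally, $\mu\geq\nu$.
\end{proof}

\section{Construction of \texorpdfstring{$R_g(\omega)$}{the resolvent}}

We use three facts about bounded operators
$L:\mathcal X\to\mathcal Y$ between Hilbert spaces.
\begin{itemize}
\item If $\mathcal X$ embeds compactly in $\mathcal Y$ and
$\|u\|_{\mathcal X}\leq C(\|Lu\|_{\mathcal Y}+\|u\|_{\mathcal Y})$,
then $L$ has finite-dimensional kernel and closed range.
\item Among operators with finite-dimensional kernel and closed range,
the index, which may be $-\infty$, is locally constant.
\item If a holomorphic family of Fredholm operators on a connected open
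set is invertible at one point, then its inverse is meromorphic with
poles of finite rank.
\end{itemize}
See~\cite[Section~19.1]{ho} for the first two
and~\cite[Theorem~C.8]{d-z} for the third.

In either setting, let $\mathcal Y_N=H^N(I;L^2(\mathbb S^2))$, with norm
$\|\cdot\|_N$. Let $\mathcal X_N\subset\mathcal Y_{N+1}$ be the closure
of $C^\infty(\overline M)$ in the norm
$$
\big(\|u\|_{N+1}^2+\|\nabla u\|_N^2+\|L(0)u\|_N^2\big)^{1/2}.
$$
(In setting~(I), both spaces are intersected with $\mathcal D'_k$.)
Since $L(\omega)-L(0)$ has order one, the family
$L(\omega):\mathcal X_N\to\mathcal Y_N$ is holomorphic. The embedding
$\mathcal X_N\subset\mathcal Y_N$ is compact by Rellich's theorem.
Proposition~\ref{l:fredholm} extends to $\mathcal X_N$ by density, so
$L(\omega)$ has finite-dimensional kernel and closed range in the disc
$\mathbb D_N=\{C_0(1+|\omega|)<N\}$.

\begin{prop}\label{l:real}
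Let $\omega\in\mathbb D_N$ be real. Assume that $|\omega|>|ak|/r_-^2$ in
setting~(I), and that $\omega\neq0$ in setting~(II). Then
$L(\omega):\mathcal X_N\to\mathcal Y_N$ is invertible.
\end{prop}

\begin{proof}
Take an orthonormal basis of joint eigenfunctions $\psi$ of
$P_\theta(\omega)$ and $D_\varphi$. If $D_\varphi\psi=k\psi$, then
$L(y(r)\psi)=(\ell y)\psi$, where
$$
\ell=P_0-i(2b\,\partial_r+b')+V,\quad b=\sigma q,
$$
and $b,V$ are real valued and analytic near $I$. The endpoints are
regular singular points of $\ell$, with indicial roots $0$ and
$i\gamma_\pm$, where $\gamma_\pm=2q(r_\pm)/A_\pm$ is real.

For injectivity, we must show that $y\in H^2(I)$ and $\ell y=0$ imply
$y=0$. Suppose first that $|\omega|>|ak|/r_-^2$. Then $q(r_-)$ and
$q(r_+)$ are nonzero and have the same sign. The identity
$$
0=-\Imag\int_I(\ell y)\bar y\,dr
=q(r_+)|y(r_+)|^2+q(r_-)|y(r_-)|^2
$$
gives $y(r_+)=0$. By Frobenius' method,
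$y=c_1y_1+c_2(r_+-r)^{i\gamma_+}y_2$ near $r_+$, with $y_j$ analytic and
$y_j(r_+)=1$. As $\gamma_+\neq0$, this tends to zero only if
$c_1=c_2=0$. The other case, $0<|\omega|\leq|ak|/r_-^2$, occurs only in
setting~(II). There $|\omega|<\varepsilon|k|$, and
Proposition~\ref{l:large-k} applies to $y\psi$ by density.

The range is closed, and the products $f(r)\psi$ with $f$ a polynomial
span a dense subspace of $\mathcal Y_N$. So it remains to solve
$\ell y=f$ with $y\in C^\infty(I)$. No indicial root is a positive
integer. Hence for each value of $y(r_\pm)$ there is a unique power
series solution at $r_\pm$, and it converges since the singular point is
regular~\cite[Chapter~4]{c-l}. The solutions analytic at $r_-$ and those
analytic at $r_+$ therefore form two lines in the affine plane of all
solutions on $(r_-,r_+)$. By injectivity these lines have different
directions, so they meet.
\end{proof}

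\begin{prop}\label{l:inverse}
In either setting and for all large $N$, the inverse
$L(\omega)^{-1}:\mathcal Y_N\to\mathcal X_N$ is meromorphic in
$\mathbb D_N$ with poles of finite rank. These inverses agree for
different $N$, and away from the poles they preserve
$C^\infty(\overline M)$. A point $\omega$ is a pole exactly when
$L(\omega)$ has a nonzero null vector in $C^\infty(\overline M)$.
\end{prop}

\begin{proof}
For large $N$, Proposition~\ref{l:real} gives invertibility at a point
of $\mathbb D_N$. So the index vanishes throughout $\mathbb D_N$ and the
inverse is meromorphic. Since $\mathcal X_{N+1}\subset\mathcal X_N$, the
inverses for $N$ and $N+1$ agree on $\mathcal Y_{N+1}$, which is dense
in $\mathcal Y_N$. Thus they have the same poles in $\mathbb D_N$, and
their singular Laurent coefficients have the same finite-dimensional
ranges. At a pole, the range of the leading coefficient lies in the
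kernel of $L(\omega)$ and in every $\mathcal Y_N$. Away from the poles,
$L(\omega)$ is invertible.

Only angular regularity remains. For any closed interval $J\subset I$,
\begin{equation}\label{e:regularity}
v\in C^\infty(J;L^2(\mathbb S^2)),\ Lv\in C^\infty(J\times\mathbb S^2)
\ \Longrightarrow\ v\in C^\infty(J\times\mathbb S^2).
\end{equation}
Indeed, if $v\in C^\infty(J;H^j)$, then $Sv\in C^\infty(J;H^{j-1})$
by~\eqref{e:L-sigma}, and $v\in C^\infty(J;H^{j+1})$ by the ellipticity
of $S$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:k}--\ref{t:outgoing}]
In either setting, define
\begin{equation}\label{e:R}
R(\omega)f=e^{i\phi}L(\omega)^{-1}e^{-i\phi}f,\quad f\in C_0^\infty(M).
\end{equation}
Then $P_g(\omega)R(\omega)f=f$. We first extend $R$ to $L^2$ data.

Take open intervals $J\Subset J_1\Subset(r_-,r_+)$. In setting~(I) they
are arbitrary, and $P_g(\omega)$ is elliptic on all of $M$ once
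$D_\varphi$ is replaced by $k$ in $q$. In setting~(II) we take $J=K_r$;
then $P_g(\omega)$ is elliptic on $\overline{J_1}\times\mathbb S^2$ for
small $a$. Consider the Dirichlet problem
$P_g(\omega):H^2\cap H_0^1\to L^2$ on $J_1\times\mathbb S^2$, a
holomorphic Fredholm family of index zero. The coefficient of $\omega$
in $P_g(\omega)$ is symmetric. The coefficient of $-\omega^2$ is
$$
(1+\alpha)^2\big((r^2+a^2)^2/\Delta_r-a^2\sin^2\theta/\Delta_\theta\big),
$$
which is positive because $\Delta_r<r^2+a^2$. So $P_g(i\tau)$ has
positive real part for large $\tau>0$. Consequently the Dirichlet
problem has a meromorphic inverse $G(\omega)$, which commutes with
rotations about the axis.

Let $\chi\in C_0^\infty(J_1)$ equal one near $\overline J$. For
$f\in C_0^\infty(J\times\mathbb S^2)$ we have
$\chi Gf\in C_0^\infty(M)$, so $\chi Gf=RP_g\chi Gf$. That is,
\begin{equation}\label{e:extension}
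Rf=\chi Gf-e^{i\phi}L^{-1}e^{-i\phi}[P_g,\chi]Gf.
\end{equation}
Since $P_gGf=0$ near $\supp\chi'$, interior elliptic estimates show that
$[P_g,\chi]G$ is meromorphic from $L^2(J\times\mathbb S^2)$ to
$H^N_{\comp}(M)$ for every $N$. Thus~\eqref{e:extension} extends $R$ to
a meromorphic family $L^2(J\times\mathbb S^2)\to L^2_{\loc}(M)$ with
$P_gR=1$. By the same estimates, it is meromorphic into $H^2_{\loc}(M)$
in setting~(I), and into $H^2(M_K)$ in setting~(II).

By density, the Laurent coefficients of the extension are determined
by~\eqref{e:R}. So it does not depend on the choices made, its poles
have finite rank, and each of them is a pole of $L^{-1}$. We call it
$R_g(\omega,k)$ in setting~(I) and $R_g(\omega)$ in setting~(II). The
two agree on $L^2(M_K)\cap\mathcal D'_k$, again by~\eqref{e:R}. This
proves Theorem~\ref{t:k} and part~2 of Theorem~\ref{t:all}.

If $\omega$ is a $k$-resonance, Proposition~\ref{l:inverse} gives a
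nonzero $v\in C^\infty(\overline M)\cap\mathcal D'_k$ with
$L(\omega)v=0$. Then $e^{i\phi}v$ is the solution required in part~2 of
Theorem~\ref{t:outgoing}. For small $a$, it also follows that $\omega$
is a pole of $L^{-1}$ in setting~(II). A compact set contains finitely
many such poles. At each of them the kernel is finite-dimensional, so it
involves finitely many $k$. This proves part~1 of Theorem~\ref{t:all}.

Finally, let $f\in L^2_{\comp}(M)\cap\mathcal D'_k$, and let
$J_\pm\subset I$ be short closed intervals containing $r_\pm$.
By~\eqref{e:extension}, $e^{-i\phi}R_g(\omega,k)f$ is meromorphic in
$\omega$ with values in $H^N(J_\pm;L^2(\mathbb S^2))$ for every $N$. At
a point which is not a $k$-resonance, its singular Laurent coefficients
vanish for $r\neq r_\pm$, and hence are zero. Its value there is
annihilated by $L$ on $J_\pm\times\mathbb S^2$, so it is smooth
by~\eqref{e:regularity}. This is part~1 of Theorem~\ref{t:outgoing}.
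\end{proof}

Outgoing solutions in $\mathcal D'_k$ are unique away from the poles of
$L^{-1}$, so our $R_g(\omega,k)$ is the family constructed in~\cite{dy}.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Proposition~\ref{l:real} excludes nonzero real resonances. If
$\nu=\Imag\omega>0$, then for each $k$ one of
Propositions~\ref{l:large-k} and~\ref{l:energy} applies. So $L(\omega)$
has no smooth null vector and $\omega$ is not a resonance. The same
propositions give
$$
\|R_g(\omega)f\|_{L^2(M_K)}\leq C\nu^{-2}\|f\|,\quad
f\in C_0^\infty(M_K)\cap\mathcal D'_k.
$$
(When Proposition~\ref{l:large-k} is used, $\nu<1$ and $e^{\pm i\phi}$
are bounded on $K_r$.) The stated bound follows by orthogonality and
density.

For $k\neq0$, Proposition~\ref{l:large-k} shows that zero is not a
$k$-resonance. On $\mathcal D'_0$ we have $L(0)=P_0+P_\theta(0)$. Its
smooth null vectors are the constants, and $\int L(0)v=0$ for all
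$v\in\mathcal X_N\cap\mathcal D'_0$. Moreover,
$$
\int\partial_\omega L(0)1=-i(1+\alpha)\int\big(\sigma(r^2+a^2)\big)'
=-ic_*.
$$
For $f\in C_0^\infty(M_K)\cap\mathcal D'_0$, write
$v=L(\omega)^{-1}e^{-i\phi}f=\omega^{-n}(v_0+O(\omega))$ with $n\geq1$.
Then $v_0$ is a smooth solution of $L(0)v_0=0$, hence a constant, and
$$
\int f+O(\omega)=\int\big(L(\omega)-L(0)\big)v
=\omega^{1-n}\big(-ic_*v_0+O(\omega)\big).
$$
If $n\geq2$, this forces $v_0=0$. So we may take $n=1$, and then
$v_0=ic_*^{-1}\int f$. Since $e^{i\phi}=1+O(\omega)$ on $K_r$, the
singular part is as claimed.
\end{proof}

\section{Resonance free strip}

Write $\omega=\lambda+i\nu$ with $|\lambda|\geq1$ and
$|\nu|\leq\varepsilon$. In view of Proposition~\ref{l:large-k}, we need
only consider $\varepsilon|k|\leq|\omega|$. On $\mathcal D'_k$,
$$
q=\lambda\kappa+i\nu\kappa_0,\quad
\kappa_0=(1+\alpha)(r^2+a^2),\quad
\kappa=\kappa_0-(1+\alpha)ak/\lambda,
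$$
and $|ak/\lambda|\leq2|a|/\varepsilon$ is small. Let
$U=\Delta_r/\kappa^2$. If $a=0$, then $\kappa=r^2$ and
$U'=-2(r-3M_0)/r^4$, so $U$ has a single critical point in $I$, a
nondegenerate maximum. This persists for small $a$ and $ak/\lambda$.
Thus~\eqref{e:morse} provides $s$ and $m$, depending smoothly on these
two parameters, with
\begin{equation}\label{e:s}
\Delta_r=m\kappa^2(1-s^2).
\end{equation}
In particular, $m$, $\kappa$, and $s'$ are uniformly bounded below by a
positive constant, and the derivatives of $s$ and $\kappa$ are uniformly
bounded. Put
$$
\beta=s\kappa,\quad Z=2\beta\partial_r+\beta',\quad H=P_0+B(1-s^2),
$$
where the constant $B>0$ is chosen as follows.

\begin{prop}\label{l:oscillator}
There are $B,c>0$, independent of $a,k,\omega$, such that
$$
\Real\langle Zu,Hu\rangle\geq c\|u\|_1^2,\quad u\in C^\infty(\overline M).
$$
\end{prop}

\begin{proof}
Both $\Delta_r$ and $1-s^2$ vanish at $r_\pm$, so integration by parts
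produces no boundary terms. From
$(Zu)'=2\beta u''+3\beta'u'+\beta''u$ and
$\Real(\bar uZu)=(\beta|u|^2)'$ we get
$$
\begin{gathered}
\Real\langle Zu,P_0u\rangle
=\int(2\Delta_r\beta'-\Delta_r'\beta)|u'|^2
+\Real\int\Delta_r\beta''u\bar u',\\
\Real\langle Zu,(1-s^2)u\rangle=2\int\kappa s's^2|u|^2.
\end{gathered}
$$
By~\eqref{e:s}, $2\Delta_r\beta'-\Delta_r'\beta=2m\kappa^3s'$, which is
positive on all of $I$. Therefore
$$
\Real\langle Zu,Hu\rangle\geq c\|u'\|^2+cB\|su\|^2-C\|u\|^2,
$$
with $c,C$ independent of $B$. Next, the identity
$\int\big(s(1-s^2)|u|^2\big)'=0$ reads
$$
\int s'|u|^2=3\int s's^2|u|^2-2\Real\int s(1-s^2)u'\bar u.
$$
Hence $\|u\|^2\leq\delta\|u'\|^2+C_\delta\|su\|^2$ for every $\delta>0$.
Choose first $\delta$ small and then $B$ large.
\end{proof}

\begin{prop}\label{l:trapping}
There are $\nu_0\in(0,\varepsilon]$ and $C$ such that if $a$ is small,
$|\lambda|\geq C$, $|\nu|\leq\nu_0$, and $\varepsilon|k|\leq|\omega|$,
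then
$$
\|u\|_1\leq C\|L_s(\omega)u\|,\quad
u\in C^\infty(\overline M)\cap\mathcal D'_k.
$$
\end{prop}

\begin{proof}
By~\eqref{e:s},
$(1-s^2)q^2/\Delta_r=(\lambda+i\nu\kappa_0/\kappa)^2/m$.
So~\eqref{e:L} gives
\begin{equation}\label{e:split}
f:=L_s(\omega)u=Hu+Qu-i\lambda Zu+2\nu s\kappa_0u'+eu,
\end{equation}
where $Q=P_\theta(\lambda)-\lambda^2/m$ and $e$ is the function
$$
e=-B(1-s^2)+\nu(s\kappa_0)'
-\frac{(\lambda+i\nu\kappa_0/\kappa)^2-\lambda^2}{m}
+W(\omega)-W(\lambda).
$$
We have $|e|+|e'|\leq C(1+|\nu\lambda|)$. After one integration by
parts, this implies
$$
|\langle eu,Hu\rangle|\leq C(1+|\nu\lambda|)\|u\|_1^2.
$$
The operator $Q$ acts only on the sphere, does not depend on $r$, is
symmetric, and satisfies $Q\geq-\lambda^2/m$. Consequently
$$
\langle Qu,Hu\rangle
=\langle\Delta_rQu',u'\rangle+B\langle(1-s^2)Qu,u\rangle
$$
is real and at least $-C\lambda^2\|u\|_1^2$.

Now pair~\eqref{e:split} with $Hu$. The real part gives
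$$
\|Hu\|^2\leq C\lambda^2\|u\|_1^2
+C\big(\|f\|+|\lambda|\,\|u\|_1\big)\|Hu\|,
$$
so $\|Hu\|\leq C(\|f\|+|\lambda|\,\|u\|_1)$. In the imaginary part,
$\langle Hu,Hu\rangle$ and $\langle Qu,Hu\rangle$ disappear, and
Proposition~\ref{l:oscillator} yields
\begin{align*}
c|\lambda|\,\|u\|_1^2
&\leq\big(\|f\|+C|\nu|\,\|u\|_1\big)\|Hu\|
+C(1+|\nu\lambda|)\|u\|_1^2\\
&\leq C\|f\|^2+C|\lambda|\,\|f\|\,\|u\|_1
+C(1+|\nu\lambda|)\|u\|_1^2.
\end{align*}
For small $|\nu|$ and large $|\lambda|$, the last term is absorbed by
the left side. Dividing by $|\lambda|$, we obtain $\|u\|_1\leq C\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strip}]
Let $|\lambda|$ be large and $|\nu|\leq\nu_0$. Let
$u\in C^\infty(M)\cap\mathcal D'_k$ be outgoing, with
$P_g(\omega)u=f\in C_0^\infty(M_K)$. If $|\omega|<\varepsilon|k|$, apply
Proposition~\ref{l:large-k} to $e^{-i\phi_\sigma}u$. Otherwise apply
Proposition~\ref{l:trapping} to $e^{-i\phi_s}u$. The conjugating factors
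and their inverses are uniformly bounded on $K_r$. So in both cases
$\|u\|_{L^2(M_K)}\leq C\|f\|$, and $u=0$ if $f=0$. By
Proposition~\ref{l:inverse}, $\omega$ is not a pole of $L^{-1}$, so it
is not a resonance. We may therefore take $u=R_g(\omega,k)f$, and the
theorem follows by orthogonality in $k$ and density.
\end{proof}

\end{document}
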